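\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nil}{\mathrm{nil}}
\newcommand{\cocat}{\mathrm{cocat}}
\newcommand{\wcocat}{\mathrm{wcocat}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\rZ}{\widetilde{\mathbb{Z}}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\bF}{\overline{F}}
\newcommand{\qqed}{\hfill\Box}
\newcounter{bean}
\newenvironment{letterlist}{\begin{list}{\rm ({\alph{bean}})}
 {\usecounter{bean}\setlength{\rightmargin}{\leftmargin}}}{\end{list}}

\begin{document}

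\title{Cocategory is at most three times homotopy nilpotency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hovey's cocategory of a path-connected space $X$ is shown to be at most
three times the homotopy nilpotency class of $\Omega X$, and the factor three
is shown to be best possible. The weak cocategory of $X$ is shown to equal
that class, which Theriault proved for simply-connected spaces. In particular,
$X$ has finite cocategory precisely when $\Omega X$ is homotopy nilpotent.
Examples are given in which the class is $n$ and the cocategory is at
least $2n+1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper shows that the cocategory of a space is determined, up to a factor
of three, by the homotopy nilpotency of its loop space. The two invariants ask
for different things. Homotopy nilpotency asks for one null homotopy of an
iterated commutator. Cocategory asks for a higher analogue of an $H$-structure
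on the space itself.

All spaces considered are pointed and have the homotopy type of
$CW$-complexes. No finiteness or localization hypotheses are made. Duals of
Lusternik-Schnirelmann category have been proposed by Ganea~\cite{G},
Hopkins~\cite{Hop1}, Hovey~\cite{Hov} and Murillo-Viruel~\cite{MV}, and it
is Hovey's that concerns us. The usual comparisons bound nilpotency above by
cocategory; see~\cite{CSV,E} for these and for their relation to Goodwillie
calculus. The closest result to ours is due to
Theriault~\cite{T}, who showed that the \emph{weak} cocategory of a
\emph{simply-connected} space is the homotopy nilpotency class of its loop
space. We remove the hypothesis on the fundamental group and obtain a bound
for the cocategory itself, with the optimal constant.

We begin with the definitions.
\medskip

\noindent
\textbf{Cocategory}.
Given spaces $X_{1},\ldots,X_{m}$, the wedges $\bigvee_{i\in I}X_{i}$ and the
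pinch maps between them form a cube. The \emph{thin product}
$P^{m}(\underline{X})$ is the homotopy limit over the proper subsets
$I\subsetneq\{1,\ldots,m\}$. If every $X_{i}$ is $X$, it is written $P^{m}(X)$,
and there is a homotopy fibration
\[F^{m}(X)\longrightarrow\bigvee_{i=1}^{m}X\longrightarrow P^{m}(X).\]

\begin{definition}
Let $\nabla\colon\bigvee_{i=1}^{r+1}X\to X$ be the fold map. The
\emph{cocategory} $\cocat(X)$ is the least $r$ such that $\nabla$ extends, up
to homotopy, over $P^{r+1}(X)$. The \emph{weak cocategory} $\wcocat(X)$ is the
least $r$ such that $\nabla$ is null homotopic on $F^{r+1}(X)$.
\end{definition}

\noindent
\textbf{Homotopy nilpotency}.
The following invariant was introduced by Berstein and Ganea~\cite{BG}.

\begin{definition}
The \emph{homotopy nilpotency class} $\nil(\Omega X)$ is the least $n$ such
that the iterated commutator $(\Omega X)^{n+1}\to\Omega X$ is null homotopic.
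Equivalently, it is the least $n$ such that every group $[T,\Omega X]$ is
nilpotent of class at most $n$.
\end{definition}

Each invariant is $\infty$ if there is no such integer. Our main result is the
following.

\begin{theorem}
\label{main}
Let $X$ be a path-connected space. Then
\[\wcocat(X)=\nil(\Omega X)\leq\cocat(X)\leq 3\,\nil(\Omega X).\]
\end{theorem}

Some loss in the last inequality is unavoidable, since $\Omega X$ may be homotopy
commutative without $X$ being an $H$-space~\cite{MV}. In fact the constant
cannot be lowered, and the difference between the two invariants is unbounded.

\begin{theorem}
\label{sharp}
For every $n\geq 1$ there is a simply-connected rational space $X$ with
$\nil(\Omega X)=n$ and $\cocat(X)\geq 2n+1$. In particular, there is a space
with $\nil(\Omega X)=1$ and $\cocat(X)=3$.
\end{theorem}

For a fixed $n\geq 2$, the largest possible cocategory therefore lies between
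$2n+1$ and $3n$. We do not determine it exactly.

Theorem~\ref{main} converts results about nilpotency into results about
cocategory. For simply-connected $X$, the Murillo-Viruel cocategory satisfies
$\nil(\Omega X)\leq\mathrm{MVcocat}(X)\leq\cocat(X)$
by~\cite[Remarks 3.16 and 4.13]{MV}. By Hopkins~\cite{Hop2} and Rao~\cite{R},
a compact connected Lie group is homotopy nilpotent exactly when its integral
homology is torsion free, and by Porter~\cite{Po}, $\nil(S^{3})=3$. This gives
the following.

\begin{corollary}
The following hold:
\begin{letterlist}
\item if $X$ is simply-connected then
$\mathrm{MVcocat}(X)\leq\cocat(X)\leq 3\,\mathrm{MVcocat}(X)$;
\item if $G$ is a compact connected Lie group then $\cocat(BG)$ is finite if and
only if $H_{\ast}(G;\Z)$ is torsion free;
\item $3\leq\cocat(\mathbb{H}P^{\infty})\leq 9$.~$\qqed$
\end{letterlist}
\end{corollary}

The argument in~\cite{T} decomposes $F^{m}(X)$ as a wedge mapping in by
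Whitehead products. That deals with the first obstruction to extending
$\nabla$, whereas we must deal with all of them. To do so, we pose the extension
problem for functors of free groups, and add auxiliary finite sets which count
how often each wedge summand occurs in a homotopy or homology class. Two growth
rates are then compared. If $\nil(\Omega X)\leq n$, the target may be replaced
by one in which the total count in $\pi_{s}$ is at most $(3n-1)(s-1)+1$. In a
thin product of groups with a natural free basis, an $s$-dimensional cell
involves \emph{every} summand at least $s-1$ times. With enough summands the
obstruction groups therefore vanish. Finally, one wedge summand is used to
reduce the general problem to groups with a natural basis.

Several ideas are borrowed. Commuting idempotents are applied to thin products
in~\cite{T}. The bookkeeping in Section~\ref{sec:functors} is a version of
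Pirashvili's description of functors on pointed sets by their cross
effects~\cite{Pi}. The auxiliary sets were suggested by the cube groups of Host
and Kra~\cite{HK}. The expectation that a single null homotopy gives coherent
ones at a linear cost comes from Burklund's work on Moore spectra~\cite{Bu}.
The constant three depends on Igusa and Orr's calculation of the third homology
of free nilpotent groups~\cite{IO}.
\medskip

The paper has three parts. In Part I, Section~\ref{sec:functors} sets up the
functor categories and Section~\ref{sec:model} models the thin product in them.
Part II proves the two estimates, for the target in Section~\ref{sec:target} and
for the source in Section~\ref{sec:source}. In Part III, Theorem~\ref{main} is
proved in Sections~\ref{sec:weak} and~\ref{sec:strong}, and Theorem~\ref{sharp}
in Section~\ref{sec:examples}.

\part{Functors of free groups.}

\section{Supports, degrees and obstructions}
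\label{sec:functors}

Fix a path-connected space $X$, regarded as a Kan complex, and its Kan loop group
$\G$. This is a simplicial group which is free in each degree. Fix $r\geq 1$,
call $0,1,\ldots,r$ the \emph{letters}, and put $U=\{1,\ldots,r\}$. Let
$\mathbf{gr}$ be a small full subcategory of the category of free groups which
contains $1$, $\Z$ and every $\G_{q}$ and is closed under finite free products.
Let $\mathbf{fin}$ be a skeleton of the category of finite pointed sets. For
$V\subseteq U$ let
\[\C_{V}=\mathbf{gr}^{r+1}\times\mathbf{fin}^{V},\qquad
  \mbox{with objects}\quad c=(G_{0},\ldots,G_{r};(S_{i})_{i\in V}).\]
If $V'\subseteq V$, functors are \emph{restricted} from $\C_{V}$ to $\C_{V'}$ by
setting $S_{i}=S^{0}=\{\ast,1\}$ for $i\in V\setminus V'$. Functors from $\C_{V}$
to sets, groups, abelian groups and pointed simplicial sets are called \emph{set
functors}, \emph{group functors}, \emph{abelian functors} and \emph{diagrams}.
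All maps between them, including retractions and sections, are natural.

Write $\overline{S}_{i}=S_{i}\setminus\{\ast\}$. For each
$\alpha\in\{0,\ldots,r\}\sqcup\coprod_{i\in V}\overline{S}_{i}$ the object $c$
has an idempotent $e_{\alpha}$. If $\alpha$ is a letter then $e_{\alpha}$ kills
$G_{\alpha}$, and otherwise it sends $\alpha$ to the basepoint. It fixes
everything else. These idempotents commute, and those indexed by letters are
natural in $c$. For an abelian functor $M$ we obtain
\[M(c)=\bigoplus_{\tau}M(c)_{\tau},\]
where $e_{\alpha}$ acts on $M(c)_{\tau}$ as $0$ if $\alpha\in\tau$ and as $1$ if
$\alpha\notin\tau$. Call $\tau$ a \emph{support} of $M$ if $M(c)_{\tau}\neq 0$.
Put $k_{i}(\tau)=|\tau\cap\overline{S}_{i}|$, with $k_{i}(\tau)=0$ for
$i\notin V$, and define the \emph{weight}
\[w(\tau)=\sum_{i=0}^{r}\max\{k_{i}(\tau),|\tau\cap\{i\}|\}.\]
Note that $w(\tau\cup\tau')\leq w(\tau)+w(\tau')$.

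\begin{definition}
An abelian functor $M$ has \emph{degree $\leq d$} if all its supports have
weight~$\leq d$. It is \emph{homogeneous} if all its supports contain the same
letters and have the same numbers $k_{i}$, which are then written $k_{i}(M)$.
\end{definition}

A bound on the degree passes to subquotients, extensions and restrictions, and
such bounds add under objectwise tensor and torsion products.

By Yoneda's Lemma, $M\mapsto M(c)_{\tau}$ is represented by a summand
$P_{c,\tau}$ of $\Z[\Hom(c,-)]$. These are projective generators of the category
of abelian functors. Writing $\rZ$ for the reduced free abelian group on a pointed
set, we have
\begin{equation}
\label{proj}
P_{c,\tau}(c')\cong\bigotimes_{i\in\tau\cap\{0,\ldots,r\}}\rZ[\Hom(G_{i},G'_{i})]
 \otimes\bigotimes_{i\in V}\rZ[S'_{i}]^{\otimes k_{i}(\tau)}.
\end{equation}

\begin{lemma}
\label{degree}
The following hold:
\begin{letterlist}
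\item $M^{\leq d}(c)=\bigoplus_{w(\tau)\leq d}M(c)_{\tau}$ defines a subfunctor
of $M$;
\item a functor of degree $\leq d$ has a finite filtration with homogeneous quotients;
\item if $M$ has degree $\leq d$ and $E^{\leq d}=0$ then $\Ext^{\ast}(M,E)=0$.
\end{letterlist}
\end{lemma}

\begin{proof}
By~(\ref{proj}), each support $\tau'$ of $P_{c,\tau}$ has the same letters as
$\tau$ and satisfies $k_{i}(\tau')\leq k_{i}(\tau)$ for all $i$. So a morphism
$c\to c'$ sends $M(c)_{\tau}$ into the sum of such $M(c')_{\tau'}$. This gives~(a)
and~(b). It also shows that a functor of degree $\leq d$ has a resolution by sums
of $P_{c,\tau}$ with $w(\tau)\leq d$, which gives~(c).
\end{proof}

Say that a projective has \emph{order $\geq k$ in $i$} if it is a summand of a sum
of functors $P_{c,\tau}$ with $k_{i}(\tau)\geq k$.

\begin{lemma}
\label{order}
Let $i\in V$. The following hold:
\begin{letterlist}
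\item tensor products of projectives are projective, and their orders in $i$ add;
\item a projective which vanishes whenever $S_{i}=\ast$ has order $\geq 1$ in $i$;
\item if $P$ has order $\geq k$ in $i$ and $M$ is homogeneous with $k_{i}(M)<k$
then $\Hom(P,M)=0$.
\end{letterlist}
\end{lemma}

\begin{proof}
Part~(a) follows from~(\ref{proj}) and the existence of finite coproducts in
$\C_{V}$; its first assertion holds for $V=\emptyset$ as well. In~(b), the
functor has no support with $k_{i}=0$, so it is a quotient of a sum of
$P_{c,\tau}$ with $k_{i}(\tau)\geq 1$. Part~(c) holds since
$\Hom(P_{c,\tau},M)=M(c)_{\tau}$.
\end{proof}

Call a set or group functor $A$ \emph{tame} if $\Z A$ is projective. Let $F(A)$
be the free group on $A$, and let $I(\Gamma)$ be the augmentation ideal of a
group $\Gamma$.

\begin{lemma}
\label{tame}
Each $G_{i}$ is tame. Retracts and finite products of tame set functors, and finite
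free products of tame group functors, are tame. If $A$ is tame then so is $F(A)$.
\end{lemma}

\begin{proof}
The set functor $G_{i}$ is representable. The group ring of a free product is
naturally a sum of tensor products of the augmentation ideals of the factors. So
all but the last assertion follow from Lemma~\ref{order}~(a).

Filter $\Z F(A)$ by word length. The $k^{th}$ quotient is a sum, over sequences
of $k$ signs, of functors $\Z[A^{k}]/K$. Here $K$ is spanned by the tuples with
$a_{l}=a_{l+1}$ at some place $l$ where the sign changes. Let $\theta_{l}$ replace
$a_{l+1}$ by $a_{l}$, and compose the operators $1-\theta_{l}$ for these places,
applying the largest $l$ first. The composite kills $K$ and is congruent to the
identity modulo $K$. Thus $\Z[A^{k}]/K$ is a summand of $\Z[A^{k}]$. All the
filtration quotients are therefore projective, and hence so is $\Z F(A)$.
\end{proof}

Maps of diagrams are taken in the homotopy theory defined by objectwise weak
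equivalences. We use the obstruction theory for diagrams
of~\cite{DK} (see also~\cite[Section 7.2.2]{L}), in the following form. A map
$Y_{0}\to Y$ of objectwise connected diagrams has cohomology groups
$H^{\ast}(Y,Y_{0};E)$ with coefficients in any $\pi_{1}Y$-module $E$. They have
the usual long exact sequences, and if the action is trivial then
\[H^{s}(Y,Y_{0};E)=\Ext^{s}(C_{\ast}(Y,Y_{0}),E),\]
calculated in the derived category of abelian functors. Suppose that $Y'\to Y$ has
homotopy fibre $K(E,s)$ with $s\geq 2$. A lift of $Y_{0}\to Y$ to $Y'$ extends to a
section if and only if a class in $H^{s+1}(Y,Y_{0};E)$ vanishes. At each object this
class gives the classical obstruction. If it vanishes, the homotopy classes of
extensions form a torsor under $H^{s}(Y,Y_{0};E)$.

For a homomorphism $\Lambda\to\Pi$ of group functors, abbreviate the pair
$(B\Pi,B\Lambda)$ to $(\Pi,\Lambda)$. Lifting maps and homotopies up a Postnikov
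tower gives the following.

\begin{lemma}
\label{obstruct}
Let $\Lambda\to\Pi$ be a surjection of group functors and let $Z$ be a connected
diagram. The following hold:
\begin{letterlist}
\item a map $B\Lambda\to Z$ extends over $B\Pi$ if it does so on $\pi_{1}$ and
$H^{s+1}(\Pi,\Lambda;\pi_{s}Z)=0$ for all $s\geq 2$;
\item two maps $B\Pi\to Z$ which are homotopic on $B\Lambda$ are homotopic if
$H^{s}(\Pi,\Lambda;\pi_{s}Z)=0$ for all $s\geq 2$.~$\qqed$
\end{letterlist}
\end{lemma}

\begin{remark}
\label{reduce}
Suppose that $\pi_{s}Z$ has degree $\leq d$ and is annihilated by a power of
$I(\pi_{1}Z)$. By Lemma~\ref{degree}~(b), it is then enough to check the vanishing
conditions for homogeneous coefficients of degree $\leq d$ with trivial action.
\end{remark}

\section{A model for the thin product}
\label{sec:model}

For a group functor $\Gamma$ and a set $J$ of letters, define
\[N_{J}\Gamma=\bigcap_{j\in J}\ker(e_{j}\colon\Gamma\to\Gamma),\qquad
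  q_{J}\Gamma=\Gamma/N_{J}\Gamma.\]
Both are functorial in $\Gamma$.

\begin{lemma}
\label{rho}
There is a map of set functors $\rho\colon\Gamma\to N_{J}\Gamma$ with $\rho(1)=1$
and $\rho(hg)=h\rho(g)$ for $h\in N_{J}\Gamma$. It commutes with conjugation by any
element fixed by all $e_{j}$, $j\in J$. Multiplication
$N_{J}\Gamma\times\rho^{-1}(1)\to\Gamma$ is a bijection. Consequently
$\Gamma\to q_{J}\Gamma$ has a section as a map of set functors, and if $\Gamma$ is
tame then so are $N_{J}\Gamma$ and $\rho^{-1}(1)\cong q_{J}\Gamma$.
\end{lemma}

\begin{proof}
The map $g\mapsto g\,e_{j}(g)^{-1}$ has image in $\ker e_{j}$, preserves each
$\ker e_{i}$, and commutes with left multiplication by $\ker e_{j}$. Let $\rho$ be
the composite of these maps for $j\in J$. The inverse of multiplication is
$g\mapsto(\rho(g),\rho(g)^{-1}g)$.
\end{proof}

Let $\mathbf{c}$ be the simplicial object $(\G,\ldots,\G;S^{0},\ldots,S^{0})$ of
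$\C_{V}$. For a diagram $Y$, let $|Y|$ be the diagonal of the bisimplicial set
$Y(\mathbf{c})$. This preserves weak equivalences and depends only on the
restriction of $Y$ to $\C_{\emptyset}$. On $\C_{\emptyset}$ put
\[D=G_{0}\ast\cdots\ast G_{r},\qquad N=N_{\{0,\ldots,r\}}D.\]

\begin{proposition}
\label{model}
The sequence $|BN|\to|BD|\to|B(D/N)|$ is a model for
$F^{r+1}(X)\to\bigvee_{i=0}^{r}X\to P^{r+1}(X)$.
\end{proposition}

\begin{proof}
Let $D_{I}$ be the free product of the $G_{i}$ with $i\in I$. The natural maps
$\bigvee_{i\in I}BG_{i}\to BD_{I}$ are weak equivalences, so the spaces $|BD_{I}|$
model the cube of wedges.

We claim that $D_{I}\to\lim_{I'\subsetneq I}D_{I'}$ is onto. An element of the
limit is a family $g_{j}\in D_{I\setminus j}\subseteq D_{I}$ with
$e_{i}g_{j}=e_{j}g_{i}$. If $g_{i}=1$ for all $i<j$, then multiplying by the image
of $g_{j}^{-1}$ makes the $j^{th}$ coordinate trivial and leaves the earlier ones
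trivial. The claim follows by induction.

Surjections of simplicial groups are fibrations. So the cube $D_{I}(\mathbf{c})$
is Reedy fibrant, and its limit over the proper subsets is a homotopy limit. That
limit is $(D/N)(\mathbf{c})$. The classifying space functor $\overline{W}$ preserves
limits, sends surjections to Kan fibrations, and is naturally equivalent to the
diagonal of the nerve. The proposition follows.
\end{proof}

\begin{remark}
\label{monotone}
Folding two copies of $\G$ together carries the subgroup $N(\mathbf{c})$ for $r+1$
into that for $r$. So if $\nabla$ extends over one thin product of $X$ then it
extends over all the higher ones.
\end{remark}

On $\C_{U}$, let $\hD$ be the free product of $G_{0}$ and one copy of $G_{i}$ for
each $i\in U$ and $\xi\in\overline{S}_{i}$. A morphism sending $\xi$ to the basepoint
kills the corresponding copy. The restriction of $\hD$ to $\C_{\emptyset}$ is $D$.
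The functor $|-|$ has a right adjoint, which sends $X$ to the diagram
\[R(c)=\mathrm{Map}(\Hom(c,\mathbf{c}),X)\]
of unpointed mapping spaces, based at the constant maps. The fold map is adjoint to
a map
\[f\colon B\hD\longrightarrow R,\]
so that $\nabla$ is the composite $|BD|\to|R|\to X$.

Suppose that $\nil(\Omega X)\leq n$, where $n\geq 1$. Every group $[T,\Omega R(c)]$
has the form $[T',\Omega X]$, and so is nilpotent of class at most $n$. Taking $T$ to
be a product of spheres shows that all Samelson products of length greater than $n$
vanish in $\pi_{\ast}\Omega R(c)$, including those with entries in $\pi_{0}$. Also,
$\pi_{1}f$ factors through the lower central quotient
\[Q=\hD/\gamma_{n+1}\hD.\]

Choosing bases of the groups $G_{i}$ gives a basis of $\hD(c)$, which we call
\emph{standard}. Each $e_{\alpha}$ fixes or kills a standard basis element, and the
$\alpha$ which kill it form a set of weight one. Hence $\gamma_{j}Q/\gamma_{j+1}Q$
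has degree $\leq j$. If $|J|>n$ then none of these quotients has a support containing
$J$, so $N_{J}Q=1$. This proves the following.

\begin{lemma}
\label{pi1}
If $|J|>n$ then any homomorphism $\Gamma\to Q$ of group functors on $\C_{V}$ factors
through $q_{J}\Gamma$.~$\qqed$
\end{lemma}

\part{The two estimates.}

\section{Homotopy nilpotency and degree}
\label{sec:target}

In this section we work on $\C_{U}$ and assume that $\nil(\Omega X)\leq n$, with
$n\geq 1$. For $s\geq 2$ put
\[d_{s}=(3n-1)(s-1)+1,\qquad g_{s}=d_{s}-(n-1).\]
The aim is to factor $f$ through a diagram whose $s^{th}$ homotopy group has degree
at most~$d_{s}$. We start from a result of Igusa and Orr~\cite[Corollaries 5.5 and 6.5]{IO}.

\begin{theorem}
\label{IO}
Let $F$ be a free group of finite rank $q$ and let $N_{i}(q)$ be the rank of
$\gamma_{i}F/\gamma_{i+1}F$. Then $H_{3}(F/\gamma_{n+1}F;\Z)$ is free abelian of rank
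$\sum_{i=n+1}^{2n}(qN_{i}(q)-N_{i+1}(q))$.~$\qqed$
\end{theorem}

By Witt's formula this rank is a polynomial in $q$ of degree at most $2n+1$. The
idempotents killing the generators of $F$ split $H_{3}$ into summands indexed by
sets of generators, so the rank is also $\sum_{j}\binom{q}{j}h_{j}$, where $h_{j}$
is the rank of a summand indexed by $j$ generators. Thus the summands with $j>2n+1$
vanish. Applying this to finite subsets of a standard basis shows that
\begin{equation}
\label{H3}
H_{3}(Q)\ \mbox{has degree}\ \leq 2n+1=g_{2}.
\end{equation}

\begin{lemma}
\label{homology}
Let $s\geq 2$ and let $Y$ be a connected diagram with $\pi_{1}Y=Q$ and $\pi_{j}Y=0$
for $j\geq s$. Suppose that $M_{j}=\pi_{j}Y$ is a nilpotent $Q$-module of degree
$\leq d_{j}$ for $2\leq j<s$. The following have degree $\leq g_{s}$:
\begin{letterlist}
\item $H_{q}(Y)$, for $q\leq s$;
\item the quotient of $H_{s+1}(Y)$ by the images of the fundamental classes under all
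pointed maps $S^{a}\times S^{b}\to Y(c)$ with $a,b\geq 2$ and $a+b=s+1$.
\end{letterlist}
\end{lemma}

\begin{proof}
For any abelian functor $M$ we have $K(M(c),j)=\prod_{\tau}K(M(c)_{\tau},j)$, and a
smash product of more than $q/j$ of the factors has no reduced homology in dimension~$q$.
So if $M$ has degree $\leq d$ then $H_{q}(K(M,j))$ has degree $\leq\lfloor q/j\rfloor d$.
By the Serre spectral sequences for the lower central series, $H_{p}(Q)$ has
degree~$\leq np$. Together with~(\ref{H3}) this proves the case $s=2$.

Let $s\geq 3$, and call a functor \emph{negligible} if it has degree $\leq g_{s}$.
Let $Y_{a}$ be the $(a-1)$-connected cover of $Y$. The group $Q$ acts nilpotently on
$H_{q}(Y_{2})$. So the Serre spectral sequences for the Postnikov tower bound the
degree of $H_{p}(Q;H_{q}(Y_{2}))$ by the largest of the numbers
\begin{equation}
\label{terms}
np+d_{j_{1}}+\cdots+d_{j_{k}},\qquad 2\leq j_{l}<s,\quad j_{1}+\cdots+j_{k}\leq q.
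\end{equation}
The same bound, with $p=0$, applies to $H_{q}$ of any connected cover or Postnikov
section of $Y_{2}$, using only those $j_{l}$ in which it has homotopy.

Suppose that $p+q\leq s+1$ and put $h=s+1-\sum j_{l}$, so that $p\leq h$. Since
$d_{j}=(3n-1)j-(3n-2)$ and $g_{s}=(3n-1)(s+1)-(7n-4)$, the number~(\ref{terms}) is at
most $g_{s}$ provided that
\[(2n-1)h+(3n-2)k\geq 7n-4.\]
This holds if $k=0$, since then $h\geq 4$; if $k=1$, since then $h\geq 2$; if $k=2$
and $h\geq 1$; and if $k\geq 3$. The only exception is therefore $p=0$, $k=2$,
$j_{1}+j_{2}=s+1$. This proves~(a), and shows that $H_{s+1}(Y_{2})\to H_{s+1}(Y)$ has
negligible cokernel.

As $Y_{s}$ is contractible, for~(b) it remains to show that the cokernel of
$H_{s+1}(Y_{a+1})\to H_{s+1}(Y_{a})$ is negligible modulo products of spheres, for
$2\leq a<s$. Use the Serre spectral sequence of $Y_{a+1}\to Y_{a}\to K(M_{a},a)$, and
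put $b=s+1-a$. By the estimate above, $E^{2}_{p,s+1-p}$ is negligible for $p>0$ except
in two cases: $p=a<b$, or $p=2a$ and $a=b$. In both, any pair of elements of $M_{a}(c)$
and $M_{b}(c)$ extends to a map $S^{a}\times S^{b}\to Y_{a}(c)$, because $\pi_{s}Y=0$.

In the first case these maps represent the image of $M_{a}\otimes M_{b}$ in
$E^{2}_{a,b}=M_{a}\otimes H_{b}(Y_{a+1})$. The quotient is $M_{a}\otimes H_{b}(Y')$,
where $Y'$ is the $(b-1)^{st}$ Postnikov section of $Y_{a+1}$. No exceptional term
occurs in its estimate, so it is negligible. In the second case the maps represent
the Pontryagin products of pairs of classes from $H_{a}$ in
$E^{2}_{2a,0}=H_{2a}(K(M_{a},a))$. By the K\"{u}nneth Theorem the quotient is an
additive functor of $M_{a}$, so it has degree $\leq d_{a}\leq g_{s}$.
\end{proof}

\begin{proposition}
\label{target}
The map $f$ factors as $B\hD\to Z\to R$, where $Z$ is connected, $\pi_{1}Z=Q$, and for
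$s\geq 2$ the functor $\pi_{s}Z$ has degree $\leq d_{s}$ and is annihilated by $I(Q)^{n}$.
\end{proposition}

\begin{proof}
We first choose the homotopy groups. Let $M_{\ast}\subseteq\pi_{\geq 2}R$ be the
smallest graded subfunctor which contains every $(\pi_{s}R)^{\leq g_{s}}$ and is closed
under Whitehead products and the action of $Q$. Then $M_{s}(c)$ is spanned by iterated
Whitehead products of $k\geq 1$ elements of the form
\[(b_{1}^{\pm 1}-1)\cdots(b_{a_{l}}^{\pm 1}-1)v_{l},\qquad 1\leq l\leq k.\]
Here the $b$'s are standard basis elements, $v_{l}\in\pi_{s_{l}}R(c)_{\tau_{l}}$ with
$w(\tau_{l})\leq g_{s_{l}}$, and $\sum(s_{l}-1)=s-1$. Up to sign, such a product is
adjoint to a Samelson product of length $k+\sum a_{l}$, so it vanishes unless
$\sum a_{l}\leq n-k$. Its support is the union of the supports of its ingredients,
and so has weight at most
\[\sum_{l=1}^{k}g_{s_{l}}+n-k=(3n-1)(s-1)+n-k(n-1)\leq d_{s}.\]
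Thus $M_{s}$ has degree $\leq d_{s}$. The vanishing of Samelson products also gives
$I(Q)^{n}\pi_{s}R=0$.

Let $R_{1}$ be the homotopy pullback of the basepoint component of $R$ along
$BQ\to B\pi_{1}R$. Then $f$ lifts to $R_{1}$. We construct a tower
$\cdots\to R_{2}\to R_{1}$ under $B\hD$ in which $R_{s}\to R_{s-1}$ induces the inclusion
$M_{s}\subseteq\pi_{s}R$ on $\pi_{s}$ and an isomorphism on the other homotopy groups.
Its homotopy limit is the required diagram $Z$.

Given $R_{s-1}$, let $Y$ be its $(s-1)^{st}$ Postnikov section and put
$E=\pi_{s}R/M_{s}$. Projecting the next $k$-invariant to $E$ gives a factorization
$R_{s-1}\to Y'\to Y$, where the second map has fibre $K(E,s)$. It suffices to extend
$B\hD\to Y'$ to a section $Y\to Y'$, for then $R_{s}$ can be taken to be the homotopy
pullback $Y\times_{Y'}R_{s-1}$. Let $o\in H^{s+1}(Y,B\hD;E)$ be the obstruction.

Each map $S^{a}\times S^{b}\to Y(c)$ as in Lemma~\ref{homology}~(b) pulls $o$ back to an
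element of $H^{s+1}(S^{a}\times S^{b};E(c))=E(c)$. This element is the obstruction to
lifting the map to $Y'(c)$. Up to sign it is the image of the Whitehead product of an
element of $M_{a}(c)$ with an element of $M_{b}(c)$, so it is zero.

We claim that these evaluations detect $H^{s+1}(Y,B\hD;E')$ for every $Q$-module
subquotient $E'$ of $E$, which implies that $o=0$. By the coefficient exact sequence the
claim is preserved by extensions, so we may assume that the action on $E'$ is trivial.
Note that $(E')^{\leq g_{s}}=0$. As $\hD$ is free and has the same abelianization as $Q$,
the functor $H_{q}(Y,B\hD)$ is zero for $q\leq 1$ and is $H_{q}(Y)$ for $q\geq 2$. By
Lemmas~\ref{homology}~(a) and~\ref{degree}~(c), the universal coefficient spectral sequence
embeds $H^{s+1}(Y,B\hD;E')$ in $\Hom(H_{s+1}(Y),E')$. By Lemma~\ref{homology}~(b), a
homomorphism to $E'$ which vanishes on the products of spheres factors through a functor
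of degree $\leq g_{s}$, and so is zero. This proves the claim.
\end{proof}

\section{Thin products of free groups}
\label{sec:source}

We turn to the estimate for the source. Chain complexes and derived tensor products over
group functors are formed objectwise, using bar resolutions.

\begin{proposition}
\label{source}
Let $\Gamma=H\ast F(A)$, where $H$ is a tame group functor and $A$ is a tame set functor on
$\C_{V}$. Let $J$ be a set of letters such that $e_{j}$ is the identity on $H$ for all
$j\in J$, and put $\Pi=q_{J}\Gamma$. Let $i\in J\cap V$, and suppose that $e_{i}$ is the
identity on $A(c)$ whenever $S_{i}=\ast$. If $E$ is a right $\Pi$-module which is projective
as an abelian functor, and $M$ is homogeneous with $k_{i}(M)\leq s-2$, then
\[\Ext^{s}(C_{\ast}(\Pi,H;E),M)=0.\]
\end{proposition}

\begin{proof}
List $J$ as $j_{1},\ldots,j_{v}$ with $j_{1}=i$. Let $N_{0}$ be the kernel of the retraction
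$\Gamma\to H$ killing $A$, and for $l\geq 1$ let $N_{l}=N_{\{j_{1},\ldots,j_{l}\}}\Gamma$. Then
$N_{l}\subseteq N_{l-1}$. Put $\Pi_{l}=\Gamma/N_{l}$ and $L_{l}=N_{l-1}/N_{l}$, so that
$\Pi_{0}=H$ and $\Pi_{v}=\Pi$. The subgroup $L_{l}\rtimes H$ of $\Pi_{l}$ acts on $I(L_{l})$,
with $L_{l}$ acting by left multiplication and $H$ by conjugation.

We first show that $I(L_{l})$ is a retract of a module $\Z[L_{l}\rtimes H]\otimes P$ with $P$
projective. Let $A'=e_{j_{l}}A$, which is tame, and put $\Gamma'=H\ast F(A')$ and
$N'=N_{0}\cap\Gamma'$. The idempotent $e_{j_{l}}$ identifies $L_{l}$, compatibly with $H$, with
$N_{\{j_{1},\ldots,j_{l-1}\}}N'$. The group $N'$ is tame, being a retract of $\Gamma'$ as a set
functor. By Lemma~\ref{rho}, $L_{l}$ is tame and $\rho\colon N'\to L_{l}$ makes $I(L_{l})$ an
$(L_{l}\rtimes H)$-equivariant retract of $I(N')$. Now $\Gamma'$ acts on a tree with vertices
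$\Gamma'/H=N'$ and edges $\Gamma'\times A'$. As $\rho^{-1}(1)$ is invariant under conjugation
by $H$, we obtain
\[I(N')\cong\Z\Gamma'\otimes\Z A'\cong\Z[L_{l}\rtimes H]\otimes\Z[\rho^{-1}(1)\times A'],\]
and the last factor is projective.

There are exact sequences of left $\Pi$-modules
\begin{gather}
\label{seq1}
0\longrightarrow\Z\Pi_{l}\otimes_{L_{l}}I(L_{l})\longrightarrow\Z\Pi_{l}
 \longrightarrow\Z\Pi_{l-1}\longrightarrow 0,\\
\label{seq2}
0\longrightarrow\Z\Pi_{l}\otimes_{L_{l}\rtimes H}I(L_{l})\longrightarrow\Z[\Pi_{l}/H]
 \longrightarrow\Z[\Pi_{l-1}/H]\longrightarrow 0.
\end{gather}
By the previous paragraph, the left term of~(\ref{seq2}) is a retract of $\Z\Pi_{l}\otimes P$.
Since $H$ is tame, $I(L_{l})$ is also projective as an $L_{l}$-module, so the action map
$\Z L_{l}\otimes I(L_{l})\to I(L_{l})$ splits. Hence the left term of~(\ref{seq1}) is a retract
of $\Z\Pi_{l}\otimes I(L_{l})$, where $\Pi$ acts on the first factor only. If $l\geq 2$ then
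$L_{l}$ is a subquotient of $\ker e_{i}$, which is trivial when $S_{i}=\ast$. So by
Lemma~\ref{order}~(b) the projective $I(L_{l})$ has order $\geq 1$ in $i$.

Call a complex \emph{admissible} if it can be built, by finitely many extensions and retracts in
the derived category, from complexes $P[q]$ consisting of a projective of order $\geq q$ in $i$
placed in dimension $q$. By Lemma~\ref{order}~(a), tensoring with such a $P[q]$ preserves
admissibility. Put $E_{l}=E\otimes^{\mathbf{L}}_{\Pi}\Z\Pi_{l}$. Then $E_{v}=E$ is admissible.
By~(\ref{seq1}), $E_{l-1}$ is an extension of $E_{l}$ and a retract of $E_{l}\otimes I(L_{l})[1]$.
Downward induction shows that $E_{l}$ is admissible for all $l\geq 1$.

The kernel $\Delta$ of the augmentation $\Z[\Pi/H]\to\Z$ is filtered by the left terms
of~(\ref{seq2}) for $1\leq l\leq v$. So $E\otimes^{\mathbf{L}}_{\Pi}\Delta$ is admissible, and
Lemma~\ref{order}~(c) gives $\Ext^{s-1}(E\otimes^{\mathbf{L}}_{\Pi}\Delta,M)=0$. Since
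$C_{\ast}(\Pi,H;E)\simeq(E\otimes^{\mathbf{L}}_{\Pi}\Delta)[1]$, the proposition follows.
\end{proof}

The set functors to which this will be applied arise as follows. Let $A$ be a tame set functor
on $\C_{\emptyset}$. For $x\in\prod_{i\in V}S_{i}$, let $e_{x}$ be the composite of those $e_{i}$
for which $x_{i}=\ast$. Define a set functor on $\C_{V}$ by
\[A^{V}=\{(x,a)\mid x\in\textstyle\prod_{i\in V}S_{i},\ a\in e_{x}A\}.\]
A morphism sending $x$ to $x'$ and $a$ to $a'$ sends $(x,a)$ to $(x',e_{x'}a')$.

\begin{lemma}
\label{polar}
The functor $A^{V}$ is tame, and for $i\in V$ the idempotent $e_{i}$ is the identity on
$A^{V}(c)$ whenever $S_{i}=\ast$.
\end{lemma}

\begin{proof}
The second assertion holds by definition. Splitting $\Z A$ by its supports $\tau$, which are sets
of letters, gives
\[\Z A^{V}\cong\bigoplus_{\tau}\ (\Z A)_{\tau}\otimes\bigotimes_{i\in V\cap\tau}\rZ[S_{i}]
  \otimes\bigotimes_{i\in V\setminus\tau}\Z[S_{i}].\]
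Every tensor factor is projective.
\end{proof}

\part{Cocategory and nilpotence.}

\section{Weak cocategory}
\label{sec:weak}

All three invariants in Theorem~\ref{main} vanish exactly when $X$ is contractible, and
$\wcocat(X)\leq\cocat(X)$ by definition. So the theorem follows from Theorems~\ref{weak}
and~\ref{strong}.

\begin{theorem}
\label{weak}
Let $X$ be path-connected and let $r\geq 1$. Then $\nabla$ is null homotopic on $F^{r+1}(X)$ if
and only if $\nil(\Omega X)\leq r$.
\end{theorem}

\begin{proof}
Suppose that $\nabla$ is null homotopic on $F^{r+1}(X)$. By Proposition~\ref{model}, the fold
homomorphism $N(\mathbf{c})\to\G$ is null homotopic. The iterated commutator $\G^{r+1}\to\G$
factors through it, since $[g_{0},[g_{1},\ldots[g_{r-1},g_{r}]\ldots]]$ lies in $N$ when
$g_{i}\in G_{i}$. Thus $\nil(\Omega X)\leq r$.

Conversely, suppose that $\nil(\Omega X)\leq r$, and work on $\C_{\emptyset}$. The group $D$ acts
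on a tree with vertices $D\sqcup\coprod_{i}D/G_{i}$ and edges $D\times\{0,\ldots,r\}$. The subgroup
$N$ acts freely, as it maps trivially to $\prod_{i}G_{i}$. Put $\Pi=D/N$. The quotient graph gives
an exact sequence
\[0\longrightarrow H_{1}(N)\longrightarrow\bigoplus_{i=0}^{r}\Z\Pi\longrightarrow
  \Z\Pi\oplus\bigoplus_{i=0}^{r}\Z[\Pi/G_{i}]\longrightarrow\Z\longrightarrow 0.\]
By Lemma~\ref{rho}, $\Pi$ is tame, and hence so is its retract
$\Pi/G_{i}\cong\ker(\Pi\to G_{i})$. The constant functor $\Z$ is projective as well. The sequence
therefore splits and $H_{1}(N)$ is projective. As $N$ is free, it follows that
$H^{s+1}(1,N;M)=\Ext^{s-1}(H_{1}(N),M)=0$ for all $M$ and all $s\geq 2$.

By Lemma~\ref{pi1} with $n=r$, the composite $BN\to BD\to R$ is trivial on $\pi_{1}$. So
Lemma~\ref{obstruct}~(a), applied to $N\to 1$ and the basepoint component of $R$, shows that it is
null homotopic. Applying $|-|$ completes the proof.
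\end{proof}

\section{Cocategory}
\label{sec:strong}

Assume that $\nil(\Omega X)\leq n$ with $n\geq 1$, and take $r=3n$. Then
\[d_{s}=(r-1)(s-1)+1.\]
Fix a factorization $B\hD\to Z\to R$ as in Proposition~\ref{target}. We use the same names for
its restrictions to the categories $\C_{V}$.

Let $W=G_{1}\ast\cdots\ast G_{r}$, and for $u\in U$ let $W_{u}$ be the kernel of the projection
$W\to G_{u}$. Multiplication $G_{u}\times W_{u}\to W$ is a bijection, so $W_{u}$ is tame. Define
group functors
\begin{align*}
\Gamma&=G_{0}\ast F(W^{U}) &&\mbox{on}\ \C_{U},\\
\Gamma_{u}&=(G_{0}\ast G_{u})\ast F(W_{u}^{U\setminus u}) &&\mbox{on}\ \C_{U\setminus u},\\
\Gamma'_{u}&=G_{0}\ast F(W^{U\setminus u}) &&\mbox{on}\ \C_{U\setminus u}.
\end{align*}
Write $\langle x,w\rangle$ for the free generator corresponding to $(x,w)$. A tuple $x$ indexed by
$U\setminus u$ is extended to $U$ by $x_{u}=1\in S^{0}$. Let $x_{\ast}\colon W\to\hD$ send $G_{i}$
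to the copy indexed by $x_{i}$, or to $1$ if $x_{i}=\ast$. Each of the three groups maps to $\hD$,
by the inclusion on the first factor and by $\langle x,w\rangle\mapsto x_{\ast}(w)$ on the second.
On $\C_{U\setminus u}$ there are homomorphisms over $\hD$
\begin{equation}
\label{span}
\Gamma\longleftarrow\Gamma'_{u}\longrightarrow\Gamma_{u}.
\end{equation}
Both are the identity on $G_{0}$. The left one sends $\langle x,w\rangle$ to $\langle x,w\rangle$.
The right one sends $\langle x,gw\rangle$ to $g\langle x,w\rangle$, for $g\in G_{u}$ and $w\in W_{u}$.

\begin{lemma}
\label{exist}
The maps $B\Gamma\to B\hD\to Z$ and $B\Gamma_{u}\to B\hD\to Z$ extend to maps
\[\sigma\colon Bq_{U}\Gamma\longrightarrow Z,\qquad
  \sigma_{u}\colon Bq_{U\setminus u}\Gamma_{u}\longrightarrow Z.\]
\end{lemma}

\begin{proof}
In either case the group has the form $\Lambda=H\ast F(A)$ on $\C_{V}$, with
$|V|\geq r-1>n$, and we must extend over $Bq_{V}\Lambda$. This is possible on $\pi_{1}$ by
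Lemma~\ref{pi1}. Let $s\geq 2$ and let $M$ be homogeneous of degree $\leq d_{s}$. As
$d_{s}<(r-1)s$, some $i\in V$ has $k_{i}(M)\leq s-1$. By Proposition~\ref{source} and
Lemma~\ref{polar}, $H^{s+1}(q_{V}\Lambda,H;M)=0$. Also $H^{s}(\Lambda,H;M)=0$, because
$C_{\ast}(\Lambda,H)\simeq\Z A[1]$. Therefore $H^{s+1}(q_{V}\Lambda,\Lambda;M)=0$, and
Lemma~\ref{obstruct}~(a) and Remark~\ref{reduce} give the extension.
\end{proof}

Next we compare $\sigma$ with $\sigma_{u}$. They need only agree on the normal closure of $G_{0}$,
and there the letter $0$ contributes one more unit of weight. For a set $T$, let $G_{0}[T]$ be the
free product of copies of $G_{0}$ indexed by $T$. If $T$ is a group, identify $G_{0}[T]$ with the
kernel of $G_{0}\ast T\to T$, the copy indexed by $t$ being $tG_{0}t^{-1}$. Put
\[K_{u}=G_{0}[F(W^{U\setminus u})]\subseteq\Gamma'_{u}.\]
By~(\ref{span}), $q_{U}K_{u}$ maps to both $q_{U}\Gamma$ and $q_{U\setminus u}\Gamma_{u}$.

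\begin{lemma}
\label{unique}
The two maps $Bq_{U}K_{u}\to Z$ induced by $\sigma$ and $\sigma_{u}$ are homotopic as maps of
diagrams on $\C_{U\setminus u}$.
\end{lemma}

\begin{proof}
Write $F=F(W^{U\setminus u})$ and $\bF=q_{U}F$. If $t,t'\in F$ have the same image in $\bF$ and
$g\in G_{0}$, then $tgt^{-1}$ and $t'gt'^{-1}$ have the same image under each $e_{j}$, $j\in U$. So
the quotient map factors as
\[K_{u}=G_{0}[F]\longrightarrow G_{0}[\bF]\longrightarrow q_{U}K_{u}.\]
The section of $F\to\bF$ in Lemma~\ref{rho} induces a homomorphism which is a section of the first
arrow. Our two maps are homotopic on $BK_{u}$, since~(\ref{span}) lies over $\hD$. They are therefore
homotopic on $BG_{0}[\bF]$. Put $C=C_{\ast}(q_{U}K_{u},G_{0}[\bF])$. By Lemma~\ref{obstruct}~(b) and
Remark~\ref{reduce}, it suffices to show that $\Ext^{s}(C,M)=0$ whenever $s\geq 2$ and $M$ is
homogeneous of degree $\leq d_{s}$.

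The homomorphism $G_{0}[\bF]\to q_{U}K_{u}$ is an isomorphism at any object where some $G_{j}$ is
trivial. Indeed, for $j=0$ both groups are trivial, while for $j\in U$ the idempotent $e_{j}$ is the
identity and so $q_{U}$ has no effect. Hence $e_{j}C$ is acyclic for every letter $j$, and
$\Ext^{\ast}(C,M)=0$ unless the supports of $M$ contain all $r+1$ letters. As $d_{2}=r$, this settles
the case $s=2$.

Let $s\geq 3$, and suppose that the supports of $M$ contain all the letters. The letters $0$ and $u$
each contribute one to the weight, so
\[\sum_{i\in U\setminus u}k_{i}(M)\leq d_{s}-2<(r-1)(s-1).\]
Thus $k_{i}(M)\leq s-2$ for some $i\in U\setminus u$. We have
$q_{U}\Gamma'_{u}=q_{U}K_{u}\rtimes\bF$ and $G_{0}\ast\bF=G_{0}[\bF]\rtimes\bF$. So by Shapiro's Lemma,
$C$ is equivalent to the mapping cone of
\[C_{\ast}(G_{0}\ast\bF,G_{0};\Z\bF)\longrightarrow C_{\ast}(q_{U}\Gamma'_{u},G_{0};\Z\bF).\]
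By Lemmas~\ref{tame} and~\ref{rho}, $\Z\bF$ is projective. Proposition~\ref{source}, with $J=U$ and
$H=G_{0}$, shows that $\Ext^{s}(-,M)$ vanishes on the right complex. The left complex is equivalent to
$C_{\ast}(\bF,1;\Z\bF)\simeq I(\bF)[1]$, a projective in dimension one, so $\Ext^{s-1}(-,M)$ vanishes on
it. Hence $\Ext^{s}(C,M)=0$.
\end{proof}

\begin{theorem}
\label{strong}
If $X$ is path-connected and $\nil(\Omega X)\leq n$, where $n\geq 1$, then $\nabla$ extends over
$P^{3n+1}(X)$.
\end{theorem}

\begin{proof}
Restrict everything to $\C_{\emptyset}$. Let $K=G_{0}[W]$ be the kernel of $e_{0}$ on $D$. Then
$N=N_{U}K$ and $D/N=q_{U}K\rtimes W$. Pulling back the decomposition $BW\simeq\bigvee_{u\in U}BG_{u}$
shows that $B(D/N)$ is the homotopy colimit obtained by gluing the diagrams $B(q_{U}K\rtimes G_{u})$,
for $u\in U$, along $Bq_{U}K$.

Let $\mathbf{1}$ be the tuple with all entries $1\in S^{0}$. The map of indexing sets
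$w\mapsto\langle\mathbf{1},w\rangle$ defines a homomorphism $K\to K_{u}$. The composite
$K\to K_{u}\to\Gamma$ does not depend on $u$. The composite $K\to K_{u}\to\Gamma_{u}$ is given by
\[(gw)h(gw)^{-1}\longmapsto g\langle\mathbf{1},w\rangle h\langle\mathbf{1},w\rangle^{-1}g^{-1}
  \qquad(g\in G_{u},\ w\in W_{u},\ h\in G_{0}).\]
It commutes with conjugation by $G_{u}$, so it extends to a homomorphism $K\rtimes G_{u}\to\Gamma_{u}$
whose composite to $D$ is the inclusion. This sends $N_{U}K$ into $N_{U\setminus u}\Gamma_{u}$, and we
obtain maps
\[\mu_{u}\colon B(q_{U}K\rtimes G_{u})\longrightarrow Bq_{U\setminus u}\Gamma_{u}
  \stackrel{\sigma_{u}}{\longrightarrow}Z.\]

By Lemma~\ref{unique}, the restriction of each $\mu_{u}$ to $Bq_{U}K$ is homotopic to
$Bq_{U}K\to Bq_{U}\Gamma\stackrel{\sigma}{\to}Z$, which is independent of $u$. So the maps $\mu_{u}$ glue
to a map $\mu\colon B(D/N)\to Z$. By construction $\mu$ agrees up to homotopy with $BD\to Z$ on $BG_{0}$
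and on each $BG_{u}$, and hence on their wedge $BD$. By Proposition~\ref{model}, the composite
\[P^{r+1}(X)\simeq|B(D/N)|\stackrel{|\mu|}{\longrightarrow}|Z|\longrightarrow|R|\longrightarrow X\]
extends $\nabla$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Examples}
\label{sec:examples}

We now prove Theorem~\ref{sharp}, using rational homotopy theory as in~\cite{FHT}. For a positively graded
Lie algebra $\mathfrak{g}$ of finite type, let $C^{\ast}(\mathfrak{g})$ be its cochain algebra and let
$\langle\mathfrak{g}\rangle$ be the spatial realization of $C^{\ast}(\mathfrak{g})$.

Fix $n\geq 1$ and put $m=2n+1$. An \emph{arc} is a nonempty set of at most $n$ consecutive elements of
$\Z/m$. If the arc $J$ begins immediately after the arc $I$ ends, write $IJ$ for their union. Take the
associative $\Q$-algebra with one basis element $\epsilon_{I}$ of degree $2|I|$ for each arc, where
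$\epsilon_{I}\epsilon_{J}=\epsilon_{IJ}$ if $IJ$ is defined and is an arc, and all other products are zero.
Its commutator Lie algebra $\mathfrak{n}$ is nilpotent of class $n$, and
\[C^{\ast}(\mathfrak{n})=\Lambda(t_{I}),\qquad |t_{I}|=2|I|+1,\qquad dt_{I}=-\sum_{I=JK}t_{J}t_{K}.\]
Let $\omega=\sum t_{I}t_{J}t_{K}$, with one term for each partition of $\Z/m$ into three arcs, written in
cyclic order.

\begin{lemma}
The element $\omega$ is a cocycle.
\end{lemma}

\begin{proof}
Let $I,J,K,L$ be a partition into four arcs, in cyclic order. The coefficient of $t_{I}t_{J}t_{K}t_{L}$ in
$d\omega$ receives $-1$ from each of $IJ$, $KL$ which is an arc, and $+1$ from each of $JK$, $LI$ which is
an arc. As $m=2n+1$, exactly one member of each pair is an arc.
\end{proof}

We kill $\omega$ by a generator $z$, and add further generators whose purpose is to constrain the image of
$z$ under any extension of $\nabla$. For $i\in\Z/m$, let $\theta_{i}$ be the derivation of
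$C^{\ast}(\mathfrak{n})$ with $\theta_{i}t_{I}=t_{I}$ if $i+1\in I$ and $\theta_{i}t_{I}=0$ otherwise. It
commutes with $d$, and $\theta_{i}\omega=\omega$. Let
\[\mathcal{M}=C^{\ast}(\mathfrak{n})\otimes\Lambda(v_{i},w_{i},u_{i,I},z,y_{i}),\]
where $i\in\Z/m$, $I$ runs over the arcs, $|v_{i}|=|w_{i}|=3$, $|u_{i,I}|=2|I|+6$, $|z|=2m+2$ and
$|y_{i}|=2m+7$. Let $\lambda_{i}\colon C^{\ast}(\mathfrak{n})\to\mathcal{M}$ be the derivation of degree $5$
with $\lambda_{i}t_{I}=u_{i,I}$. Set $dv_{i}=dw_{i}=0$ and
\[du_{i,I}=v_{i}w_{i}\,\theta_{i}t_{I}-\lambda_{i}dt_{I},\qquad dz=\omega,\qquad
  dy_{i}=v_{i}w_{i}z-\lambda_{i}\omega.\]
The first formula says that $d\lambda_{i}+\lambda_{i}d=v_{i}w_{i}\theta_{i}$ on $C^{\ast}(\mathfrak{n})$, and
it follows that $d^{2}=0$. So $\mathcal{M}$ is the minimal model of a simply-connected rational space $X$.

\begin{lemma}
\label{exnil}
We have $\nil(\Omega X)=n$.
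\end{lemma}

\begin{proof}
For a simply-connected rational space of finite type, $\nil(\Omega X)$ is the nilpotency class of the Lie
algebra $\pi_{\ast}(\Omega X)$~\cite{S}. The bracket is dual to the quadratic part of $d$. Give $t_{I}$ and
$u_{i,I}$ length $|I|$, and the other generators length $1$. The quadratic part of $d$ preserves length, so
the class is at most $n$. It is at least $n$ because $\mathfrak{n}$ is a quotient of $\pi_{\ast}(\Omega X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
By Lemma~\ref{exnil} and Remark~\ref{monotone}, it suffices to show that $\nabla$ does not extend over
$P^{m}(X)$. The last assertion then follows from Theorem~\ref{main}. Suppose that an extension exists.

For $1\leq i\leq m$, let $\mathfrak{a}_{i}$ be an abelian Lie algebra on three generators of degree $2$, one of
them called $x_{i}$. Write $C^{\ast}(\mathfrak{a}_{i})=\Lambda(x_{i}^{\ast},v,w)$. Sending $t_{\{i\}},v_{i},w_{i}$
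to $x_{i}^{\ast},v,w$ and the other generators to zero commutes with $d$, since $\theta_{i}t_{\{i\}}=0$. This
defines a map $X_{i}=\langle\mathfrak{a}_{i}\rangle\to X$.

Let $\mathfrak{p}$ be the quotient of the free product of the $\mathfrak{a}_{i}$ by the span of the brackets
which involve every $\mathfrak{a}_{i}$. It maps compatibly to all the proper partial free products, and these
model the proper subwedges of $\bigvee X_{i}$. So $\bigvee X_{i}\to P^{m}(\underline{X})$ factors through
$\langle\mathfrak{p}\rangle$. Composing with $P^{m}(\underline{X})\to P^{m}(X)\to X$ gives a map
$\langle\mathfrak{p}\rangle\to X$ extending the maps $X_{i}\to X$. Represent it by
$\mu\colon\mathcal{M}\to C^{\ast}(\mathfrak{p})$.

Let $\kappa\colon\mathfrak{p}\to\mathfrak{n}$ send $x_{i}$ to $\epsilon_{\{i\}}$ and the other generators to zero.
The map $\bigvee X_{i}\to\langle\mathfrak{p}\rangle$ is $(2m+1)$-connected, and $\langle\mathfrak{n}\rangle$ has
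no homotopy above dimension $m$. So a map $\langle\mathfrak{p}\rangle\to\langle\mathfrak{n}\rangle$ is determined
by its restriction to the wedge. After changing $\mu$ by a homotopy, we may therefore assume that it equals
$\kappa^{\ast}$ on $C^{\ast}(\mathfrak{n})$. Let $\zeta$ be the quadratic part of $\mu(z)$, regarded as an
alternating bilinear form on $\mathfrak{p}$. Then $d\zeta=\kappa^{\ast}\omega$.

Let $c\in\mathfrak{p}$ be a bracket in which each $x_{j}$ with $j\neq i$ occurs once and nothing else occurs. Then
$[\mathfrak{a}_{i},c]=0$, and $\kappa(c)=0$ since $c$ has length $2n$. Pull $\mu$ back along the homomorphism from
the abelian Lie algebra $\mathfrak{a}_{i}\oplus\Q c$ to $\mathfrak{p}$. This gives a map
$\mathcal{M}\to(\Lambda(x_{i}^{\ast},v,w,c^{\ast}),0)$ which sends $v_{i},w_{i}$ to $v,w$ and kills every $t_{I}$
except $t_{\{i\}}$. Each monomial of $\lambda_{i}\omega$ contains two different $t_{I}$, so $\lambda_{i}\omega$ maps
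to zero. As $dy_{i}$ maps to zero, so does $v_{i}w_{i}z$. Hence the image of $z$ has no term
$x_{i}^{\ast}c^{\ast}$, that is,
\begin{equation}
\label{rigid}
\zeta(x_{i},c)=0.
\end{equation}

Put $a_{j}=[\ldots[x_{1},x_{2}],\ldots,x_{j}]$, $b_{j}=[x_{j},\ldots,[x_{m-1},x_{m}]\ldots]$ and
$\zeta_{j}=\zeta(a_{j},b_{j+1})$. By~(\ref{rigid}), $\zeta_{1}=\zeta_{m-1}=0$. For $2\leq j\leq m-1$, evaluate
$d\zeta=\kappa^{\ast}\omega$ on $(a_{j-1},x_{j},b_{j+1})$. The term $\zeta([a_{j-1},b_{j+1}],x_{j})$ vanishes
by~(\ref{rigid}), leaving
\[\pm\zeta_{j-1}\pm\zeta_{j}=\omega(\kappa a_{j-1},\kappa x_{j},\kappa b_{j+1}).\]
If $j\neq n+1$ then one of $a_{j-1}$, $b_{j+1}$ has length greater than $n$, so the right side is zero. Working
inwards from both ends gives $\zeta_{n}=\zeta_{n+1}=0$. But for $j=n+1$ the right side is the value of $\omega$ on
the basis elements for the arcs $\{1,\ldots,n\}$, $\{n+1\}$, $\{n+2,\ldots,m\}$, which is nonzero. This
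contradiction proves the theorem.
\end{proof}

\end{document}
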